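\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{example}[df]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Cj}{\mathcal C}
\newcommand{\Mj}{\mathcal M}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A necessary and sufficient form of the Star Procedure]{On a necessary and sufficient form of the Star Procedure and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowakowski proved that the set of subsums of a series is a Cantorval if a certain recursion, the Star Procedure, never breaks. We extend this recursion to one whose success is both necessary and sufficient. The Star Procedure is a special case that follows two intervals at a time, and we show that no bounded number of intervals is enough in general. If no point has uncountably many expansions, the condition reduces to an explicit arithmetic property of the terms. We also find Cantorvals that survive all small changes of the ratios of consecutive terms. They fill whole intervals of ratios $q<\frac16$ for $E(4,3,2;q)$. Nevertheless the classical threshold $\frac16$, like its analogue for every Ferens sequence, turns out to be optimal.
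\end{abstract}
\maketitle

\section{Introduction}

For a summable sequence $(a_n)$ of positive numbers put $r_n=\sum_{i>n}a_i$ and
$$E(a_n)=\Big\{\sum_{n\in A}a_n\colon A\subset\N\Big\}.$$
This compact perfect set is the achievement set of $(a_n)$. Suppose that $(a_n)$ is nonincreasing. By a theorem going back to Kakeya \cite{Ka}, $E(a_n)$ is a finite union of intervals exactly when $a_n\le r_n$ for all large $n$. Otherwise it is either a Cantor set or a Cantorval, that is, a set homeomorphic to $E(\frac34,\frac24,\frac3{16},\frac2{16},\dots)$; see \cite{GN,NS}. Telling these two cases apart from the terms is the first problem of the survey \cite{GP}.

Most known results concern multigeometric sequences
$$(v_1,\dots,v_m;q)=(v_1q,\dots,v_mq,v_1q^2,\dots,v_mq^2,\dots).$$
Let $\Sigma$ be the set of subsums of $v_1,\dots,v_m$. The achievement set contains an interval if $\Sigma$ contains $b$ consecutive integers and $q\ge\frac1b$ \cite{BFS}, or if $\Sigma$ represents all residues modulo $N$ and $q=\frac1N$ \cite{Ke,Ni}. For further results, mainly at the ratio $1/|\Sigma|$, see \cite{GK,JK,LW,Ma,PVV}. The range $1/|\Sigma|<q<1/b$, which is $(\frac18,\frac16)$ for $E(4,3,2;q)$, is often called mysterious. In this example almost every ratio in the range gives positive measure, while a sequence of ratios decreasing to $\frac18$ gives Cantor sets \cite{BBFS}.

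For general sequences, the existence of an interval was characterized in \cite{MNP} through the sets of all subsums of the first $n$ terms. Nowakowski \cite[Theorem 3.1]{Now} found a sufficient condition of a local kind. His Star Procedure follows the lengths of single overlaps, and if it never breaks, then $E(a_n)$ is a Cantorval. This gave one Cantorval ratio in $(\frac18,\frac16)$, namely $\frac{\sqrt{57}-5}{16}$. He noted that his theorem does not contain the result of \cite{BFS}, and suggested allowing repeated terms and gaps covered by several overlaps.

We carry out both extensions and obtain the following results.
\begin{itemize}
\item The extended procedure characterizes Cantorvals (Theorem \ref{main}). Its two-point case contains the Star Procedure, even with weak inequalities (Theorem \ref{star}), and the result of \cite{BFS}. No version of bounded size detects all Cantorvals (Example \ref{unb}).
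\item If no point has uncountably many expansions, the characterization has a closed form (Theorem \ref{arith}). For distinct terms it says that, after rescaling, the sequence contains an odd multiple of $2^{-j}$ for every $j\in\N$. Rationality theorems of this kind are known for self-similar tiles \cite{Ke,LW}; here no self-similarity is assumed.
\item The residue criterion of \cite{Ke,Ni} extends to open sets of sequences (Theorem \ref{open}). In particular, the ratio $\frac{\sqrt{57}-5}{16}$ lies in an interval of Cantorval ratios, and there are such intervals on which the Star Procedure breaks.
\item For Ferens sequences, ratios giving Cantor sets accumulate at $\frac1b$, so the bound of \cite{BFS} cannot be lowered (Theorem \ref{sharp}).
\end{itemize}

Section 2 fixes the notation and recalls the Star Procedure. Section 3 contains the results on general sequences. Section 4 is devoted to examples and to multigeometric sequences.

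\section{Preliminaries}

From now on $(a_n)$ is a summable sequence of positive numbers and $E=E(a_n)$. We write $E_n$ for the achievement set of $(a_i)_{i>n}$, and $F_{n,n'}$ for the set of subsums of $a_{n+1},\dots,a_{n'}$. Thus $F_{n,n}=\{0\}$ and $E_n=F_{n,n'}+E_{n'}\subset[0,r_n]$. Intervals are always nondegenerate. The first part of the next lemma follows from the Baire theorem, and the second from the classification quoted above.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If countably many translates of some $E_n$ cover an interval, then $E$ and all the sets $E_{n}$ contain intervals.
\item[(ii)] Let $(a_n)$ be nonincreasing, with $a_n>r_n$ for infinitely many $n$. Then $E$ is a Cantorval if it contains an interval, and a Cantor set if it does not.
\end{itemize}
\end{lemma}

A \emph{chain} from $x_0$ to $x_s$ is a finite sequence $x_0,\dots,x_s$ of real numbers. Its \emph{steps} $x_{i+1}-x_i$ may have any sign. Note that if $x_0\le y<x_s$, then $x_i\le y<x_{i+1}$ for some $i$.

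\begin{df}[Star Procedure, \cite{Now}]\label{dstar}
Let $(a_n)$ be nonincreasing. Suppose that $K=\{i\colon a_i>r_i\}$ and its complement are infinite and that $1\notin K$. Split $K$ into maximal blocks $\{k_n,\dots,N_n\}$ of consecutive integers, listed in increasing order. Put $N_0=0$ and $\delta_i=r_i-a_i$. For $k=k_n$ and a number $M$, consider three lists, in which $j$ runs from $1$ to $N_n-k$:
\begin{align*}
(*)\quad& M-a_k,\qquad r_k+r_{N_n}-M,\qquad M-2a_{k+j}-\sum_{l=1}^{j-1}a_{k+l};\\
(**)\quad& M-2a_k;\\
(*')\quad& \delta_{k-1}-\sum_{i=k+1}^{N_n}a_i,\qquad 2r_{k+j}-\delta_{k-1}+\sum_{l=1}^{j-1}a_{k+l}.
\end{align*}
Start with $\Mj_1=\{\delta_i\colon i<k_1-1\}$. Stage $n$ succeeds if the numbers $(*')$ are positive and, for each $M\in\Mj_n$, one of the lists $(*)$, $(**)$ consists of positive numbers. Then $\Mj_{n+1}$ is formed by these positive lists and the numbers $\delta_i$ with $N_n<i<k_{n+1}-1$. If a stage fails, the procedure breaks. Replacing ``positive'' by ``nonnegative'' gives the \emph{weak} Star Procedure.
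\end{df}

Theorem 3.1 of \cite{Now} states that if $(a_n)$ is strictly decreasing and the Star Procedure never breaks, then $E$ is a Cantorval.

\section{Main results}

We keep track of an overlap together with any number of nearby intervals.

\begin{df}[Constellation Procedure]
A \emph{constellation of level $n$} is a pair $(d,P)$, where $d\le r_n$ and $P\subset\R$ is a finite set containing $0$ and $d$. Its \emph{size} is $|P|$.

A \emph{run} starts with a level $n_0\ge0$ and a family $\Cj_0$ consisting of one constellation of this level, with $d>0$. Suppose that a finite family $\Cj_j$ of constellations of level $n_j$ is given. Choose $n_{j+1}>n_j$ and $c_j\in S_j:=F_{n_j,n_{j+1}}$. For each $(d,P)\in\Cj_j$ choose a chain
$$c_j=x_0,\ x_1,\ \dots,\ x_s=d+c_j$$
in $P+S_j$ with all steps at most $r_{n_{j+1}}$, and choose sets $P_i$ with $\{x_i,x_{i+1}\}\subset P_i\subset P+S_j$. The family $\Cj_{j+1}$ consists of all the pairs $(x_{i+1}-x_i,\,P_i-x_i)$ obtained in this way. If a required chain does not exist, the run \emph{breaks}.

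The \emph{full run with parameter} $\varepsilon\in(0,r_0]$ involves no choices. It has $n_j=j$ and $c_j=0$, and starts with $(\varepsilon,\ \varepsilon\Z\cap[-r_0,\varepsilon])$. Its chains list $(P+S_j)\cap[0,d]$ in increasing order, and $P_i=(P+S_j)\cap[x_i-r_{j+1},x_{i+1}]$.
\end{df}

A constellation describes the intervals $x+[0,r_n]$, $x\in P$. The number $r_n-d$ plays the role of $M$ in Definition \ref{dstar}.

\begin{theorem}\label{main}
For every summable sequence $(a_n)$ of positive numbers the following are equivalent:
\begin{itemize}
\item[(i)] $E$ contains an interval;
\item[(ii)] some run never breaks;
\item[(iii)] for all sufficiently small $\varepsilon>0$ the full run never breaks.
\end{itemize}
If $(a_n)$ is nonincreasing and $a_n>r_n$ infinitely often, then $E$ is a Cantorval when these conditions hold, and a Cantor set when they fail.
\end{theorem}

\begin{proof}
Assume (ii). Let the run start with $(d,P)$ and put $C_j=c_0+\dots+c_{j-1}$. We claim that $P+F_{n_0,n_j}$ contains a chain from $C_j$ to $C_j+d$ with the following property: for any two successive terms $y,y'$ there is $(y'-y,Q)\in\Cj_j$ with $y+Q\subset P+F_{n_0,n_j}$.

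For $j=0$ take the chain $0,d$. To pass to $j+1$, translate by $y$ the chain chosen for $(y'-y,Q)$. It then leads from $y+c_j$ to $y'+c_j$. Its terms and the translated sets $P_i$ lie in $y+Q+S_j\subset P+F_{n_0,n_{j+1}}$. Concatenating these chains proves the claim.

Every point of $[C_j,C_j+d]$ is therefore within $r_{n_j}$ of the compact set $P+E_{n_0}$. In the limit,
\begin{equation}\label{cover}
\sum_jc_j+[0,d]\subset P+E_{n_0},
\end{equation}
and Lemma \ref{basic} gives (i).

Assume that $E$ contains a closed interval of length $\varepsilon$, and put $X_j=\varepsilon\Z+F_{0,j}$. Then $X_j+[0,r_j]=\R$, so consecutive points of $X_j$ are at most $r_j$ apart. We show by induction that in the full run each $(d,P)\in\Cj_j$ satisfies
$$d=y'-y,\qquad y+P=X_j\cap[y-r_j,y']$$
for some consecutive points $y<y'$ of $X_j$. This is true for $j=0$. Since $r_j=a_{j+1}+r_{j+1}$, the sets $y+P+\{0,a_{j+1}\}$ and $X_{j+1}$ agree on $[y-r_{j+1},y']$. So the prescribed chain, translated by $y$, runs through consecutive points of $X_{j+1}$. Its steps are at most $r_{j+1}$, and the new constellations have the required form. This proves (iii).

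Clearly (iii) implies (ii). The last assertion follows from Lemma \ref{basic}.
\end{proof}

The next theorem shows that Theorem \ref{main} contains the main theorem of \cite{Now}. The proof does not use that theorem.

\begin{theorem}\label{star}
Let $(a_n)$ be as in Definition \ref{dstar}, with $a_{k_n-1}>a_{k_n}$ for at least one $n$. If the weak Star Procedure never breaks, then some run with constellations of size at most two never breaks. Hence $E$ is a Cantorval.
\end{theorem}

\begin{proof}
Fix $n$ and put $k=k_n$, $\rho=r_{N_n}$. Call $\rho-e$ the \emph{overlap} of a step $e$, and call the step \emph{admissible} if its overlap belongs to $\Mj_{n+1}$. Admissible steps are at most $\rho$. We prove the following.

\smallskip
\emph{Claim. If $r_{N_{n-1}}-d\in\Mj_n$, then $\{0,d\}+F_{N_{n-1},N_n}$ contains a chain from $a_k$ to $d+a_k$ with admissible steps.}
\smallskip

Start with the chain $0,d$. For $i=N_{n-1}+1,\dots,k-2$ in turn, insert $y+a_i$ between any two successive terms $y,y'$. A step $r_{i-1}-M$ splits into the steps $r_i-\delta_i$ and $r_i-M$. We end with a chain from $0$ to $d$ in $\{0,d\}+F_{N_{n-1},k-2}$ whose steps have the form $t=r_{k-2}-M$ with $M\in\Mj_n$. For each such $t$ it remains to join $a_k$ to $t+a_k$ by admissible steps inside
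$$\{0,t\}+\{0,\ a_k,\ a_{k-1},\ a_{k-1}+a_k\}+F_{k,N_n}.$$

List the subsums of $a_{k+1},\dots,a_{N_n}$ lexicographically as $0=s_1,\dots,s_h=s$, where $s=r_k-\rho$. Each difference $s_{i+1}-s_i$ equals $a_{k+j}-r_{k+j}+\rho$ for some $1\le j\le N_n-k$. Let $Z(x,y)$ be the chain
$$x+s_1,\ y+s_1,\ x+s_2,\ y+s_2,\ \dots,\ x+s_h,\ y+s_h .$$
It leads from $x$ to $y+s$. With $e=y-x$, its overlaps are
\begin{equation}\label{zig}
\rho-e\qquad\text{and}\qquad e+r_{k+j}-a_{k+j}.
\end{equation}

We begin with $Z(a_k,a_{k-1})$. Here $e=r_k-\delta_{k-1}$, so \eqref{zig} is the list $(*')$. We arrive at $a_{k-1}+s$. Note that $t=a_{k-1}+a_k+s+\rho-M$.

\textbf{Case 1.} The number $(**)$ is nonnegative. We step directly to $t+a_k$, with overlap $M-2a_k$.

\textbf{Case 2.} The numbers $(*)$ are nonnegative. We step to $t$, follow $Z(t,a_{k-1}+a_k)$, and step to $t+a_k$. The first and the last step have overlap $M-a_k$. In the middle part $e=M-r_k$, so \eqref{zig} gives the remaining numbers of $(*)$.

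This proves the claim. Now take $n$ with $d=a_{k_n-1}-a_{k_n}>0$. Then $r_{N_n}-d$ is the first number of $(*')$, so it lies in $\Mj_{n+1}$. Start at level $N_n$ with $(d,\{0,d\})$. By the claim we can continue forever, using the levels $N_{n+1},N_{n+2},\dots$, the points $c_j=a_{k_{n+j+1}}$ and the sets $P_i=\{x_i,x_{i+1}\}$.
\end{proof}

We now turn to a class of sequences for which the conditions of Theorem \ref{main} can be read off from the terms. Let $b_1>b_2>\dots$ be the distinct values of $(a_n)$, and let $b_l$ occur $p_l-1$ times. An \emph{expansion} of $x\in E$ is a sequence of digits $e_l\in\{0,\dots,p_l-1\}$ with $x=\sum e_lb_l$. Consider the condition
\begin{itemize}
\item[(D)] there is $d>0$ such that for every $k\in\N$ some $l$ satisfies $kb_l/d\notin\Z$ and $p_lkb_l/d\in\Z$.
\end{itemize}
For distinct terms, (D) means that for some $d>0$ and every $j\in\N$ one of the numbers $2^ja_n/d$ is an odd integer.

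\begin{theorem}\label{arith}
Condition {\rm(D)} implies that $E$ contains an interval. If no point of $E$ has uncountably many expansions, then the converse holds. For nonincreasing sequences with this property, $E$ is a Cantorval if and only if {\rm(D)} holds and $a_n>r_n$ infinitely often.
\end{theorem}

\begin{proof}
Assume (D), and choose the digits independently and uniformly. The $k$-th Fourier coefficient of the distribution of $\sum e_lb_l$ modulo $d$ is
$$\prod_l\frac1{p_l}\sum_{e=0}^{p_l-1}\exp(2\pi i\,keb_l/d).$$
It vanishes for $k\neq0$, so the distribution is uniform. Hence the closed set $E+d\Z$ equals $\R$, and Lemma \ref{basic} applies.

Conversely, suppose that $E$ contains an interval and that every point has at most countably many expansions. Let $T_n$ be the set of all sums $\sum_{l>n}e_lb_l$. For a word $u=(e_1,\dots,e_n)$ put $s(u)=\sum_{l\le n}e_lb_l$ and $[u]=s(u)+T_n$. By Lemma \ref{basic}, every set $[u]$ contains an interval.

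\textbf{Step 1.} \emph{Reduction to unique expansions.} Call $n$ \emph{redundant} if two of the sets $eb_n+T_n$, $0\le e<p_n$, have an interval in common. Suppose that there are infinitely many redundant indices. If $U\subset[u]$ is an open interval, then $[w]\subset U$ for some extension $w$ of $u$ whose length is one less than a redundant index. So two distinct extensions $u',u''$ of $w$ by one digit have a closed interval in $[u']\cap[u'']\subset U$. Applying this to one word after another, and shrinking the interval each time, we build an infinite binary tree of words $u$ such that the sets $[u]$ have a common point. This point has uncountably many expansions, a contradiction.

It suffices to prove (D) after discarding finitely many values $b_l$. We may thus assume that no index is redundant. Then the points with more than one expansion form a meagre set. Let $\Gamma$ be the countable group generated by all $b_l$, and let $B$ be the union of the translates of that set by $\Gamma$. Then $B$ is meagre and $\Gamma$-invariant.

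\textbf{Step 2.} \emph{The digits are periodic.} Fix an open interval $J\subset E$, and let $e_l(x)$ be the digits of $x\in J\setminus B$. If $x$ and $x+b_l$ lie in $J\setminus B$, then
\begin{equation}\label{per}
e_l(x+b_l)\equiv e_l(x)+1\pmod{p_l}.
\end{equation}
Indeed, if $e_l(x)<p_l-1$, we raise this digit and use uniqueness. If $e_l(x+b_l)>0$, we lower that digit. In the remaining case \eqref{per} holds as well. For $b_l<|J|$ we may therefore extend $e_l$ to a function $\R\setminus B\to\{0,\dots,p_l-1\}$ satisfying \eqref{per} everywhere.

Let $\Pi$ be the group of those $t\in\Gamma$ that are periods of $e_l$ for all large $l$. We claim that
\begin{equation}\label{inPi}
s(u')-s(u)\in\Pi\quad\text{if $u,u'$ have equal lengths and } [u],[u']\subset J.
\end{equation}
Put $t=s(u')-s(u)$ and take an interval $U\subset[u]$. For large $l$ the function $e_l(x+t)-e_l(x)$ vanishes on $U\setminus B$. Modulo $p_l$ it has period $b_l$, by \eqref{per}. So it vanishes identically once $b_l<|U|$, which proves \eqref{inPi}. Applying \eqref{inPi} to words that differ only in the last digit, we see that $b_j\in\Pi$ for all large $j$.

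Any two nonzero elements of $\Pi$ have a rational quotient. To see this, let $t\in\Gamma$ be a period of $e_l$. The function $e_l$ is not constant, but it is constant on $U\setminus B$ for some interval $U$. Hence its group of periods $t\Z+p_lb_l\Z$ is not dense, and $t/b_l$ is rational.

\textbf{Step 3.} \emph{An exponential sum.} Choose $\omega\in\Pi$ with $0<\omega<|J|/3$. Choose $n$ such that $\max T_n<|J|/3$ and $\omega$ is a period of every $e_l$ with $l>n$. For $m\ge n$ put
$$\Lambda_m=\Big\{x-\sum_{l>m}e_l(x)b_l\colon x\in\R\setminus B\Big\}.$$
Every real number is congruent modulo $\omega$ to a point in the middle third of $J$. Therefore $\Lambda_n=\Lambda+\omega\Z$, where $\Lambda$ is a finite set of numbers $s(u)$ with $u$ of length $n$ and $[u]\subset J$.

By periodicity and uniqueness, a point $y=\lambda+\sum_{l>n}e'_lb_l\notin B$, where $\lambda\in\Lambda_n$ and the $e'_l$ are digits, has $e_l(y)=e'_l$ for all $l>n$. Each translate of $T_m$ has points outside $B$. It follows that $\Lambda_m$ consists of all the sums $\lambda+\sum_{n<l\le m}e'_lb_l$, and that each of its elements has only one such form.

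By Step 2, $\omega$ and $\Lambda-\Lambda$ generate a cyclic group $d\Z$ with $d>0$. Fix $k\in\N$, and let $\Phi_m$ be the sum of $\exp(2\pi ik\lambda/d)$ over $\lambda\in\Lambda_m$ modulo $\omega$. All terms of $\Phi_n$ are equal, so $\Phi_n\ne0$. Moreover,
$$\Phi_m=\Phi_n\prod_{n<l\le m}\ \sum_{e=0}^{p_l-1}\exp(2\pi i\,keb_l/d).$$
Take $t\in\Pi$ with $0<kt/d<1$. For large $m$ we have $\Lambda_m+t=\Lambda_m$, and so $\Phi_m=0$. Thus one of the factors vanishes, which is (D).

The last assertion follows from Lemma \ref{basic} and Kakeya's theorem.
\end{proof}

The hypothesis on expansions holds, for instance, when the number of words $u$ of length $n$ with $x\in s(u)+[0,\max T_n]$ is bounded independently of $n$ and $x$. It cannot be dropped, because Theorem \ref{open} below gives Cantorvals with rationally independent terms.

\section{Examples and applications}

We first recover the result of \cite{BFS} with constellations of size two.

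\begin{example}\label{bfs}
Suppose that the subsums of $v_1,\dots,v_m$ include $p,p+1,\dots,p+b-1$, where $b\ge2$, and that $\frac1b\le q<1$. Then $r_{jm}\ge q^j$. Take $n_j=jm$ and $c_j=pq^{j+1}$, and start with $(1,\{0,1\})$. If $d\le q^j$, then all steps of the chain
$$pq^{j+1},\ (p+1)q^{j+1},\ \dots,\ (p+b-1)q^{j+1},\ d+pq^{j+1}$$
are at most $q^{j+1}$. So the run never breaks, and $E(v_1,\dots,v_m;q)$ contains an interval.
\end{example}

The next example shows that Theorem \ref{main} becomes false if the sizes of constellations are required to stay bounded.

\begin{example}\label{unb}
Put $t_l=2^{-l}+2^{-10i}$ if $l=20i+5$ with $i\in\N$, and $t_l=2^{-l}$ for all other $l\in\N$. Let $(a_n)$ be the decreasing rearrangement of $(t_l)$. Each $2^lt_l$ is odd, so (D) holds. If $l=20i+5$ and $a_n=2^{1-l}$, then $r_n\le2^{-l}+2^{-l-4}<a_n$. Hence $E$ is a Cantorval.

Let $l=20i+5$ with $1\le i\le n/11$. At most $11i$ terms are greater than or equal to $t_l$, so $t_l$ is among $a_1,\dots,a_n$. For $x\in E_n$ the fractional part of $2^{l-1}x$ is then at most $\frac12+\frac1{32}$. Thus the binary digits of $x$ at places $l$ and $l+1$ are not both $1$. At least $n/25-1$ such indices $l$ exceed $n$. So $E_n$ occupies at most the proportion $\kappa_n=(3/4)^{n/25-1}$ of each dyadic interval of length $2^{-n}$.

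Consider any run that never breaks, starting with $(d_0,P_0)$, and put $n=n_j$. The chain built in the proof of Theorem \ref{main} advances by $d_0$ and has at most $2^n|P_0|$ distinct terms. Hence some $(d,P)\in\Cj_j$ has $d\ge c2^{-n}$, where $c=d_0/|P_0|$. By \eqref{cover}, applied to the part of the run that starts with $(d,P)$, the set $P+E_n$ contains an interval of length $d$. Comparing measures gives $d\le|P|\kappa_n(d+2^{1-n})$. Therefore $|P|\ge c/((c+2)\kappa_n)$, which tends to infinity with $j$.
\end{example}

For $f(z)=z-N$, the condition on residues in the next theorem is that of \cite{Ke,Ni}. For the other admissible roots it gives a stable conclusion. The proof uses Garsia's separation argument \cite{Ga}, the carrying of digits familiar from self-affine tiles \cite{Ba}, and a recurrent compact set in the spirit of \cite{MY}.

\begin{theorem}\label{open}
Let $v_1,\dots,v_m$ be positive integers whose subsums represent all residues modulo $N$. Let $f\in\Z[z]$ satisfy $|f(0)|=N$ and have no zeros in the closed unit disc. Let $\beta>1$ be a zero of $f$ that is not an integer, and let $(a_n)=(v_1,\dots,v_m;1/\beta)$. Then there is $\eta>0$ such that every positive sequence $(a'_n)$ with
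$$\Big|\frac{a'_{n+1}}{a'_n}-\frac{a_{n+1}}{a_n}\Big|<\eta\quad\text{for all large }n$$
is summable and $E(a'_n)$ contains an interval.
\end{theorem}

\begin{proof}
Replacing $f$ by a factor and $N$ by a divisor, we may assume that $f$ is primitive and irreducible. Let $A$ be its leading coefficient and $\beta=\beta_1,\beta_2,\dots$ its zeros. Since $\beta\notin\Z$, we have $N=|A|\prod|\beta_i|>\beta$. Put $q=1/\beta$ and $\theta=Nq>1$.

Choose a complete residue system $\Delta$ among the subsums. Choose $R\ge2$ with $q(\max\Delta+R)\le R$. Let $W_n$ be the set of the sums $\sum_{i=1}^n\sigma_iq^i$ with $\sigma_i\in\Delta$. To a word of length $n$ with sum $w$ we attach the interval $w+[0,Rq^n]\subset[0,R]$. These intervals are nested along extensions of words. Let $\nu_n(x)$ be the number of words of length $n$ whose interval contains $x$. The positive constants below do not depend on $n$ or $x$.

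\textbf{Step 1.} \emph{Separation.} The sums of two distinct words of length $n$ differ by $q^nG(\beta)$, where $G\ne0$ has degree less than $n$ and coefficients in $\Delta-\Delta$. The lowest nonzero coefficient of $G$ is not divisible by $N$, so $f$ does not divide $G$. Their resultant is a nonzero integer, whence $|A|^n\prod_i|G(\beta_i)|\ge1$. Since $G(\beta_i)=O(|\beta_i|^n)$, we get $q^n|G(\beta)|\ge\gamma_1N^{-n}$. Thus $W_n$ has $N^n$ points, any two at least $\gamma_1N^{-n}$ apart. Consequently $\nu_n\le C\theta^n$, and
\begin{equation}\label{sub}
\nu_{n+n'}(x)\le C\theta^{n'}\nu_n(x).
\end{equation}

\textbf{Step 2.} \emph{Carrying.} For each $H$ there is a finite set $D$, independent of $n$, such that every sum $\sum_{i=0}^nh_iq^i$ with integers $|h_i|\le H$ belongs to $W_n+D$.

Indeed, put $G(z)=\sum h_iz^{n-i}$. Choosing coefficients one by one, starting from the constant term, we find integer polynomials $U,S$ of degree less than $n$ such that $S$ has its $n$ coefficients in $\Delta$ and
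$$G-S-fU=z^nQ,\qquad Q\in\Z[z],\quad\deg Q<\deg f.$$
The Taylor coefficients of $1/f$ are absolutely summable, and $U\equiv(G-S)/f$ modulo $z^n$. So the coefficients of $U$, and then those of $Q$, are bounded independently of $n$. Only finitely many $Q$ can occur, and $q^nG(\beta)=q^nS(\beta)+Q(\beta)\in W_n+Q(\beta)$.

\textbf{Step 3.} \emph{There are a closed interval $J$ and $\gamma_2>0$ such that $\nu_n\ge\gamma_2\theta^n$ on $J$ for all $n$.}

Let $x\in[0,1]$. Some interval of length $q^n$ contains at least $\theta^n/(2R)$ points of $W_n$. By the greedy algorithm, we can translate these points into $[x-2q^n,x]$ by a number $\sum_{i=0}^nh_iq^i$ with uniformly bounded integers $h_i$. Step 2 gives a finite set $D$, independent of $x$ and $n$, such that
$$\sum_{t\in D}\nu_n(x-t)\ge\frac{\theta^n}{2R}.$$
Hence some $t\in D$ satisfies $\nu_n(x-t)\ge\theta^n/(2R|D|)$ for infinitely many $n$. By \eqref{sub}, $\nu_n(x-t)\ge\gamma_2\theta^n$ for all $n$, where $\gamma_2=1/(2RC|D|)$. So finitely many translates of the closed set $\bigcap_n\{\nu_n\ge\gamma_2\theta^n\}$ cover $[0,1]$, and this set contains an interval.

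\textbf{Step 4.} \emph{Every $x\in J$ lies in $w+q^n\Int J$ for some $n\ge1$ and $w\in W_n$.}

Take a word $\tau$, of length $s$, whose interval contains the midpoint of $J$ and lies in $\Int J$. Suppose that the assertion fails for $x$. Then no word counted by $\nu_{n+ls}(x)$ has $\tau$ among its last $l$ blocks of length $s$. There are at most $(N^s-1)^l$ possible endings. For each ending, the sum of the first $n$ letters is confined to an interval of length $Rq^{n+ls}$. By Steps 1 and 3,
$$\gamma_2\theta^{n+ls}\le(N^s-1)^l\big(Rq^{n+ls}N^n/\gamma_1+1\big).$$
Divide by $\theta^{n+ls}$ and let $n\to\infty$. Since $\theta>1$, we obtain $\gamma_1\gamma_2\le R(1-N^{-s})^l$. This is false for large $l$.

\textbf{Step 5.} \emph{Perturbation.} By compactness, $J$ is covered by finitely many open intervals $w_i+q^{n_i}\Int J$ with $w_i\in W_{n_i}$ and $n_i\ge1$. They still cover $J$ after a small change of their endpoints.

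Put $\lambda_j=a'_{jm+1}/a_1$. If $\eta$ is small and $j$ is large, then $a'_{jm+l}/\lambda_j$ is as close as we wish to $a_l$ for all $l\le m\max n_i+1$. In particular $\lambda_{j+n}/\lambda_j$ is close to $q^n$ for $n\le\max n_i$. So $(a'_n)$ is summable, and for all $j$ from some $j_0$ on,
$$\lambda_jJ\subset\bigcup_i\,(w_{i,j}+\lambda_{j+n_i}J),$$
where $w_{i,j}$ is the subsum of $a'_{jm+1},\dots,a'_{(j+n_i)m}$ corresponding to $w_i$. Iterating this inclusion and using $\lambda_j\to0$, we get $\lambda_{j_0}J\subset E(a'_n)$.
\end{proof}

\begin{example}
The criterion of \cite{BFS} gives no Cantorval among the sets $E(3,2;q)$. The subsums $0,2,3,5$ represent all residues modulo $4$. The polynomial $z^3-3z^2-z-4$ has a zero $\beta\in(3.5,3.6)$. Its other two zeros have sum $3-\beta$ and product $4/\beta>1$, so they are complex conjugates of modulus greater than $1$. Moreover, $a_{2n}>r_{2n}$ for $q<\frac27$. Hence $E(3,2;q)$ is a Cantorval for every $q$ in a neighbourhood of $1/\beta\approx0.2786$.
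\end{example}

We now prove that the bound $q\ge\frac1b$ in Example \ref{bfs} is optimal when the set of subsums of the coefficients is
\begin{equation}\label{ferens}
\Sigma=\{0\}\cup\{p,p+1,\dots,p+b-1\}\cup\{2p+b-1\},\qquad p\ge2,\quad b\ge2p+2,
\end{equation}
with integers $p,b$. This covers all Ferens sequences $(p+k-1,\dots,p+1,p;q)$ with $k>p\ge2$. For $(4,3,2;q)$ we have $p=2$ and $b=6$.

\begin{theorem}\label{sharp}
Let the subsums of $v_1,\dots,v_m$ form the set \eqref{ferens}. For $L\in\N$ let $\beta_L\in(b,b+1)$ be the solution of $\beta^L(\beta-b)=1$. Then $E(v_1,\dots,v_m;1/\beta_L)$ is a Cantor set of Lebesgue measure zero, and $1/\beta_L\to1/b$.
\end{theorem}

\begin{proof}
The convergence is clear. Fix $L$, write $\beta=\beta_L$, and let $E$ be the set in question. Then $\beta E=\Sigma+E$, and $R:=\max E=\frac{2p+b-1}{\beta-1}$ lies in $(1,2)$.

\textbf{Step 1.} \emph{The point $\frac{R+1}2$ is not in $E+\Z$.} The set $E'=E-\frac R2$ is symmetric about $0$ and lies in $(-1,1)$. So it suffices to show that $\frac12\notin E'$. Put
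$$y_k=\frac{b-1+\beta^{k-L}}{2(\beta-1)},\qquad\text{so that}\qquad y_0=\frac12,\quad y_{k}=\beta y_{k-1}-\frac{b-1}2 .$$
If $y_{k-1}\in E'$, then $E'$ contains either $y_k-p$ or $y_k+j$ for some integer $j\ge0$. For $k\le L$ we have $0<y_k<1$, so the only possibility is $y_k\in E'$. For $k=L+1$ no possibility is left, because $\beta>b\ge2p+2$ gives
$$y_{L+1}>\frac R2,\qquad y_{L+1}+\frac R2=\frac{2b-2+2p+\beta}{2(\beta-1)}<2\le p.$$
Thus $y_0\notin E'$.

\textbf{Step 2.} \emph{More gaps.} By Step 1 there is an interval $Y\subset(1,2)$ disjoint from $E+\Z$. Let $g(y)=(2p+y)/\beta$. Its fixed point $y^*=\frac{2p}{\beta-1}$ lies in $(R-1,1)$, and $g$ maps $(y^*,2)$ into $(y^*,1)$. If $y\notin E+\Z$, then $g(y)\notin E$. A point of $(R-1,1)$ that is not in $E$ is not in $E+\Z$ either. By induction,
\begin{equation}\label{gaps}
g^j(Y)\cap E=\emptyset\qquad\text{for all }j\ge0.
\end{equation}

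\textbf{Step 3.} \emph{If $(w_n)_{n\in\Z}$ is a periodic sequence in $\Z[\beta]$ and $e_n:=w_n-\beta w_{n-1}\in\Sigma-2p$ for all $n$, then $w_n=0$ for all $n$.}

By Rouch\'e's theorem, $z^{L+1}-bz^L-1$ has $L$ zeros in the open unit disc. Its constant term is $-1$, so it is irreducible and $\beta$ is a Pisot number. Write $w_n=\sum_{j=0}^Lw_{n,j}\beta^j$ with integers $w_{n,j}$. Then
$$w_{n+1,0}=w_{n,L}+e_{n+1},\qquad w_{n+1,L}=w_{n,L-1}+bw_{n,L},$$
and $w_{n+1,j}=w_{n,j-1}$ for $0<j<L$. So the periodic integer sequence $u_n=-w_{n,L}$ satisfies $bu_n-u_{n+1}+u_{n-L}=e_{n-L+1}$. Hence
\begin{equation}\label{ineq}
2-b\le bu_n-u_{n+1}+u_{n-L}\le b-1 .
\end{equation}
This gives $(b-2)\max|u_n|\le b-1$, so $|u_n|\le1$.

If $u_n=-1$, then \eqref{ineq} forces $u_{n+1}=-1$ and $u_{n-L}=1$. The first equality propagates to all terms by periodicity, and contradicts the second. So $u_n\in\{0,1\}$. If $u_n=1$, then \eqref{ineq} forces $u_{n+1}=1$ and $u_{n-L}=0$, which is impossible for the same reason. Thus all $u_n$ and $e_n$ vanish. Then $w_n=\beta w_{n-1}$, and periodicity gives $w_n=0$.

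\textbf{Step 4.} \emph{Gaps occur near every point at every scale.} Let $W$ be the set of $w\in\Z[\beta]$ such that $|w|\le2$ and, for each conjugate $\beta'\ne\beta$, the corresponding conjugate of $w$ has modulus at most $\max\Sigma/(1-|\beta'|)$. This set is finite. Put $M=|W|$.

Take $x=\sum x_n\beta^{-n}\in E$ with $x_n\in\Sigma$, and take $k\in\N$ and $y\in Y$. We claim that
$$x'=\sum_{n\le k}x_n\beta^{-n}+\beta^{-k}g^M(y)\notin E.$$
Suppose that $x'=\sum\sigma_n\beta^{-n}$ with $\sigma_n\in\Sigma$. Put $x'_n=x_n$ for $n\le k$ and $x'_n=2p$ for $n>k$. For $k\le n\le k+M$ we have
$$w_n:=\sum_{i\le n}(\sigma_i-x'_i)\beta^{n-i}\in g^{k+M-n}(y)-E.$$
So $w_n\in W$, and $w_n\ne0$ by \eqref{gaps}. Two of these $M+1$ numbers coincide. Repeating the segment between them gives a periodic sequence that contradicts Step 3.

Thus for every $k$ there is an interval of length $|Y|\beta^{-k-M}$, disjoint from $E$, within distance $2\beta^{-k}$ of $x$. So $E$ has no density points and has measure zero. Being compact and perfect, it is a Cantor set.
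\end{proof}

\begin{corollary}
For the sets $E(4,3,2;q)$ the following hold.
\begin{itemize}
\item[(i)] They are Cantorvals for all $q$ in some neighbourhoods of $\frac{\sqrt{57}-5}{16}$ and of $\frac{2-\sqrt2}4$. Near the second point even the weak Star Procedure breaks.
\item[(ii)] Every interval $(\frac16-\varepsilon,\frac16)$ contains both an open interval of ratios giving Cantorvals and a ratio giving a Cantor set. In particular, $[\frac16,\frac2{11})$ is a maximal interval of Cantorval ratios.
\end{itemize}
\end{corollary}

\begin{proof}
The subsums $0,2,3,4,5,6,7,9$ represent all residues modulo $8$. For $q<\frac2{11}$ the sequence is decreasing and $a_{3n}>r_{3n}$, while for $q=\frac2{11}$ the set is an interval.

For (i), apply Theorem \ref{open} to $z^2-5z-8$ and $z^2-8z+8$. Their zeros are $\frac{5\pm\sqrt{57}}2$ and $4\pm2\sqrt2$. Now let $\beta=1/q$ be close to $4+2\sqrt2$, and put $R=9/(\beta-1)$. Then $K=3\N$, and $M=\delta_2=q^2(9+R-\beta)$ belongs to $\Mj_2$. Both
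$$2r_6-M=q^2(R+\beta-9)\qquad\text{and}\qquad M-2a_6=q^2(5+R-\beta)$$
are negative, so the second stage fails.

For (ii), note that $z^L(z-6)-8$ has no zeros in the closed unit disc. For $L\ge2$ it has a zero in $(6,7)$, which tends to $6$ as $L\to\infty$. It remains to use Theorems \ref{open} and \ref{sharp} and Example \ref{bfs}.
\end{proof}

For instance, Theorem \ref{sharp} with $L=1$ shows that $E(4,3,2;\sqrt{10}-3)$ is a Cantor set. This ratio, about $0.1623$, lies between Nowakowski's ratio, about $0.1594$, and $\frac16$.

We end with what has not been proved. Like the Star Procedure, the condition of Theorem \ref{main} has infinitely many stages, and we reduced it to a closed form only under the hypothesis of Theorem \ref{arith}. We have not estimated the lengths of the intervals given by Theorem \ref{open}, and we do not determine the type of $E(4,3,2;q)$ for every $q\in(\frac18,\frac16)$. By the corollary, a complete answer must involve infinitely many changes of type.

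\end{document}
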